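\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ext}{ext}

\title[The B\'ezout identity for regular functions]{A short proof of the B\'ezout identity for regular functions of a quaternionic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gentili, Sarfatti and Struppa that finitely many slice regular functions without common zeroes on a symmetric slice domain generate the unit right ideal. We solve a scalar B\'ezout equation in one complex variable twice, and combine the two solutions by an explicit formula. No matrices, syzygies or sheaves are used, and nothing needs to be known about the zero sets of regular functions.
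\end{abstract}
\maketitle

\section{Introduction}

Slice regular functions, or regular functions for short, were defined by Gentili and Struppa \cite{GS} as a quaternionic counterpart of holomorphic functions. The theory was carried over to symmetric slice domains in \cite{CGSS}, and the monograph \cite{libro} gives a complete account of it. On such a domain the regular functions form a non-commutative ring, whose multiplication is denoted by $*$.

This note concerns the main theorem of Gentili, Sarfatti and Struppa \cite[Theorem 4.3]{GSS}: if the regular functions $f_1,\ldots,f_n$ have no common zeroes, then
\begin{equation}\label{bezout}
f_1*h_1+\cdots+f_n*h_n=1
\end{equation}
for some regular $h_1,\ldots,h_n$. On a complex slice, \eqref{bezout} is a system of two holomorphic equations. The first is a classical B\'ezout equation, and the difficulty is to satisfy the second at the same time. In \cite{GSS} a solution of the first equation is corrected by a syzygy. This requires computing the rank of a $2n\times 2\binom{2n}{2}$ matrix, through a case analysis of the zeroes on a sphere, and then applying Cartan's Theorem B.

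Later work has concentrated on bounded functions on the unit ball, for which Colombo, Pozzi, Sabadini and Wick \cite{CPSW1} proved the corona theorem. Simpler proofs were found independently by Lin, Lu and Zu \cite{LLZ} and in \cite{CPSW2}, by representing regular functions as $2\times2$ holomorphic matrices as in \cite{ACKS}; see \cite{Xu} for a related operator approach, and \cite{XYY} for ideal theorems of Wolff type. The matrix method adapts to \eqref{bezout} on any symmetric slice domain, and this is the shortest earlier route known to us. One forms the $2\times 2n$ matrix of the data and proves that it has rank two everywhere. One then constructs a holomorphic right inverse, by a matrix B\'ezout theorem or from the $\binom{2n}{2}$ minors, and converts it back into regular functions.

All these methods solve the two equations simultaneously. Here we show that it is enough to solve the first one. We solve it for the functions $f_\ell$, obtaining an element $u$ of their right ideal, and then for the functions $u^c*f_\ell$, where $u^c$ is the regular conjugate of $u$. This gives a second element $v$ of the same ideal, and
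\[
u*v^c+v*u^c=1.
\]
The second equation holds automatically, because the second component of an expression of this form is always zero.

The ingredients are not new. Solving the first equation is the opening step of \cite{GSS}. The use of the pointwise formula for the $*$-product to detect common zeroes occurs there too, for the products $f_\ell^c*f_m$, and the same computation underlies the rank condition in \cite{LLZ}. Identity \eqref{polar} below is the familiar polarization of the norm of a quaternion algebra. What we believe to be new is the choice of $u^c$ as a multiplier, and the resulting formula \eqref{formula} for the solutions.

\section{Preliminary Results}

Everything in this section is standard. We quote the basic construction of the ring of regular functions and the Mittag-Leffler theorem, and we prove the other facts that will be used.

Let $\hh$ be the algebra of quaternions and $\s=\{q\in\hh : q^2=-1\}$. For $I\in\s$ and $\Omega\subseteq\hh$, put $L_I=\rr+\rr I\cong\C$ and $\Omega_I=\Omega\cap L_I$. The restriction of a function $f$ to $\Omega_I$ is written $f_I$.

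\begin{definition}
A domain $\Omega\subseteq\hh$ meeting $\rr$ is a \emph{symmetric slice domain} if every $\Omega_I$ is connected and $\Omega$ is a union of sets $x+y\s$ with $x,y\in\rr$. A function $f:\Omega\to\hh$ is \emph{regular} if, for every $I\in\s$, the function $f_I$ is of class $C^1$ and $(\partial_x+I\partial_y)f_I(x+yI)=0$.
\end{definition}

Throughout, we fix a symmetric slice domain $\Omega$ and two orthogonal units $I,J\in\s$. Thus $\hh=L_I\oplus L_IJ$ is an orthogonal sum, and $J\alpha=\bar\alpha J$ for $\alpha\in L_I$. If $F:\Omega_I\to L_I$ is holomorphic, then so is $\hat F(z):=\overline{F(\bar z)}$, and $F\mapsto\hat F$ is an involution preserving sums and products. The following statement comes from \cite{GS,CGSS}; see also \cite[Chapter 1]{libro}.

\begin{lemma}[Splitting and Extension]
The relation $f_I=F+GJ$ is a bijection between regular functions $f$ on $\Omega$ and pairs of holomorphic functions $F,G:\Omega_I\to L_I$. For $z=x+yI\in\Omega_I$ and $L\in\s$,
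\begin{equation}\label{rep}
f(x+yL)=\tfrac12\,[f(z)+f(\bar z)]+L\,\tfrac I2\,[f(\bar z)-f(z)].
\end{equation}
\end{lemma}

We write $f=\ext(F+GJ)$, and call $F$ and $G$ the \emph{first} and \emph{second component} of $f$. An identity between regular functions holds on $\Omega$ as soon as it holds on $\Omega_I$.

\begin{definition}
For $f=\ext(F+GJ)$ and $g=\ext(H+KJ)$, the \emph{$*$-product} and the \emph{regular conjugate} are
\begin{align}
f*g&=\ext\big((FH-G\hat K)+(FK+G\hat H)J\big),\label{star}\\
f^c&=\ext\big(\hat F-GJ\big).\label{conj}
\end{align}
\end{definition}

With pointwise addition and the $*$-product, the regular functions on $\Omega$ form an associative ring with unit $1$ (see \cite[Chapter 1]{libro}). We need two formulas in this ring.

\begin{proposition}
Let $f,g$ be regular on $\Omega$. Then
\begin{equation}\label{polar}
f*g^c+g*f^c=(f^c*g)+(f^c*g)^c.
\end{equation}
Moreover, if $z\in\Omega_I$ and $a=f(z)\neq0$, then $a^{-1}za\in\Omega$ and
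\begin{equation}\label{value}
(f*g)(z)=a\,g(a^{-1}za).
\end{equation}
\end{proposition}

\begin{proof}
Let $f_I=F+GJ$ and $g_I=H+KJ$. By \eqref{star} and \eqref{conj},
\begin{align*}
(f*g^c)_I&=(F\hat H+G\hat K)+(GH-FK)J,\\
(g*f^c)_I&=(\hat FH+\hat GK)+(FK-GH)J.
\end{align*}
The sum is $W+\hat W$, where $W=\hat FH+G\hat K$ is the first component of $f^c*g$. By \eqref{conj}, this is \eqref{polar}.

Now let $z=x+yI$. By \eqref{rep} there are $b,d\in\hh$ with $g(x+yL)=b+Ld$ for all $L\in\s$. Formula \eqref{star} reads $(f*g)(z)=F(z)g(z)+G(z)Jg(\bar z)$, so
\[
(f*g)(z)=F(z)(b+Id)+G(z)J(b-Id)=ab+Iad=a\big(b+(a^{-1}Ia)d\big).
\]
Since $a^{-1}Ia\in\s$ and $x+y\,a^{-1}Ia=a^{-1}za$, this is \eqref{value}.
\end{proof}

The analytic input is the classical B\'ezout identity in one complex variable (see, e.g., \cite[Theorem 15.15]{Rudin}). We recall a proof, whose idea goes back to Wedderburn \cite{Wed}. It uses the Mittag-Leffler theorem \cite[Theorem 13.10]{Rudin}: given principal parts at the points of a closed discrete subset of a plane domain, there is a meromorphic function on the domain with these principal parts and no other poles.

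\begin{theorem}\label{classical}
If $P_1,\ldots,P_N$ are holomorphic and have no common zeroes in a domain $D\subseteq\C$, then $\sum_m P_mA_m=1$ for some $A_1,\ldots,A_N$ holomorphic in $D$.
\end{theorem}

\begin{proof}
We may assume $P_1\not\equiv0$, so that its zero set $Z$ is closed, discrete and countable. At each point of $Z$, the sum $Q=\sum_{m\geq2}t^mP_m$ is a nonzero polynomial in $t$. We can therefore fix $t\in\C$ so that $Q$ has no zeroes in $Z$. Let $M$ be holomorphic in $D\setminus Z$, with the principal parts of $1/(P_1Q)$ at the points of $Z$. Then $A=1/P_1-QM$ and $B=P_1M$ are holomorphic in $D$, and $P_1A+QB=1$.
\end{proof}

\section{Ideals generated by $n$ regular functions}

We first restate Theorem \ref{classical} in terms of regular functions. No condition is imposed on the second component.

\begin{lemma}\label{half}
Let $f_1,\ldots,f_n$ be regular on $\Omega$, with no common zeroes in $\Omega_I$. Then there are $u_1,\ldots,u_n$, regular on $\Omega$, such that the first component of $\sum_\ell f_\ell*u_\ell$ is the constant $\frac12$.
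\end{lemma}

\begin{proof}
The components $F_\ell,G_\ell$ of the functions $f_\ell$ have no common zeroes. By Theorem \ref{classical}, $\sum_\ell(F_\ell A_\ell+G_\ell B_\ell)=\frac12$ for some holomorphic $A_\ell,B_\ell:\Omega_I\to L_I$. In view of \eqref{star}, we can take $u_\ell=\ext(A_\ell-\hat B_\ell J)$.
\end{proof}

Two applications of the lemma give the main result.

\begin{theorem}[Gentili, Sarfatti, Struppa]\label{main}
Let $\Omega\subseteq\hh$ be a symmetric slice domain and let $n\geq1$. If $f_1,\ldots,f_n$ are regular and have no common zeroes in $\Omega$, then
\[
f_1*h_1+\cdots+f_n*h_n=1
\]
for some functions $h_1,\ldots,h_n$ regular on $\Omega$.
\end{theorem}

\begin{proof}
Lemma \ref{half} gives $u=\sum_\ell f_\ell*u_\ell$ with first component $\frac12$. By \eqref{conj}, the first component of $u^c$ is also $\frac12$. Hence $a=u^c(z)$ is nonzero for every $z\in\Omega_I$, and \eqref{value} gives
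\begin{equation}\label{moved}
(u^c*f_\ell)(z)=a\,f_\ell(a^{-1}za),\qquad \ell=1,\ldots,n.
\end{equation}
The $f_\ell$ do not all vanish at the point $a^{-1}za\in\Omega$. So the functions $u^c*f_\ell$ have no common zeroes in $\Omega_I$.

Applying Lemma \ref{half} to these functions, we find $v=\sum_\ell f_\ell*v_\ell$ such that $u^c*v=\sum_\ell(u^c*f_\ell)*v_\ell$ has first component $\frac12$. By \eqref{conj} and \eqref{polar},
\[
1=(u^c*v)+(u^c*v)^c=u*v^c+v*u^c=\sum_{\ell=1}^n f_\ell*h_\ell,
\]
where
\begin{equation}\label{formula}
h_\ell=u_\ell*v^c+v_\ell*u^c.
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}
The hypothesis at points outside $\Omega_I$ enters only through \eqref{moved}. To see the role of the multiplier $u^c$, take $\Omega=\hh$ and the single function $f(q)=q-J$, whose zero lies outside $L_I$. In Lemma \ref{half} we can choose $u=f*\frac J2=\frac12(1+qJ)$. Then $u^c*f=-\frac12(1+q^2)J$ vanishes at $\pm I$. Multiplication by $u^c$ has made the zero of $f$ visible on the slice.
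\end{remark}

\section{Ideals of bounded regular functions}

We close by noting that formula \eqref{formula} preserves boundedness. Carleson's theorem \cite{Car} states that if $P_1,\ldots,P_N$ are bounded and holomorphic in the unit disc, and $\inf\sum_m|P_m|^2>0$, then $\sum_mP_mA_m=1$ for some bounded holomorphic $A_m$. The quaternionic corona theorem of \cite{CPSW1} follows from this scalar statement by the proof just given. For explicit estimates and countably many generators, see \cite{LLZ}.

\begin{theorem}[Colombo, Pozzi, Sabadini, Wick]
Let $\Omega$ be the open unit ball of $\hh$, and let $f_1,\ldots,f_n$ be bounded regular functions with $\sum_\ell|f_\ell|^2\geq\delta^2>0$ on $\Omega$. Then \eqref{bezout} has bounded regular solutions.
\end{theorem}

\begin{proof}
By \eqref{rep} and the equality $|F+GJ|^2=|F|^2+|G|^2$, a regular function is bounded if and only if its components are. Hence $*$-products and regular conjugates of bounded functions are bounded. With Carleson's theorem in place of Theorem \ref{classical}, Lemma \ref{half} yields bounded solutions whenever the data are bounded and the sum of their squared moduli has positive infimum on $\Omega_I$.

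In the proof of Theorem \ref{main} we may thus take the $u_\ell$ bounded. Since $|a|\geq\frac12$ in \eqref{moved}, we have $\sum_\ell|u^c*f_\ell|^2\geq\delta^2/4$ on $\Omega_I$, so the $v_\ell$ may be taken bounded too. The functions \eqref{formula} are then bounded.
\end{proof}

\end{document}
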